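\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\ATL}{\textbf{ATL}}
\newcommand{\CTL}{\textbf{CTL}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cX}[1]{\coal{#1}{\bigcirc}}
\newcommand{\cG}[1]{\coal{#1}\Box}
\newcommand{\until}{\,\mathcal{U}\,}
\newcommand{\ext}[1]{\|#1\|}
\newcommand{\st}[1]{\mathbf{states}(#1)}
\newcommand{\body}[1]{\mathsf{b}(#1)}
\newcommand{\cl}{\mathsf{cl}(\theta)}
\newcommand{\Rule}[1]{\textup{\textbf{(#1)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short correctness proof for incremental tableaux\\
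  for the logic of strategic ability \ATL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of soundness and completeness
  for the tableau procedure of Goranko and Shkatov for the
  Alternating-time temporal logic \ATL. Soundness comes from one
  fixpoint induction. For completeness, the surviving tableau states,
  paired with a cyclic counter, are shown to form a model. No trees,
  Hintikka structures, co-strategies or automata are involved. One rule
  of the procedure needs a small correction, as we show by an example;
  the proof covers both the corrected rule and, after a trivial
  rewriting of the input, the original one.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Alternating-time temporal logic \ATL\ (\cite{AHK02}) describes what
coalitions of agents can enforce in a multiagent system. Designing a
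system from an \ATL-specification leads to the \emph{constructive
satisfiability problem}, in which a positive answer must come with a
model. The problem was solved by automata in \cite{GD06}, by type
elimination in \cite{WLWW06}, and by incremental tableaux in
\cite{GS}. The main theorem of \cite{GS} asserts that the tableau for a
formula $\theta$ is open exactly when $\theta$ is satisfiable, and that
an open tableau yields a finite model in which positional strategies
suffice. The procedure takes $\mathcal{O}(2^{2n\log n})$ steps on
formulae of length $n$.

The proof in \cite{GS} passes through Hintikka structures and then
fourteen lemmas. In both directions it builds trees witnessing the
realization of eventualities; for completeness, these are filled out,
arranged in a grid, and glued together. This plan goes back to the
treatment of \CTL\ in \cite{EH85}. Witness trees or similar fragments
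also underlie \cite{WLWW06}, the extension of the tableaux to
$\ATL^{+}$ in \cite{CDG15}, and the machine-checked model construction
for \CTL\ in \cite{DS16}. A second line of work obtains procedures for
\ATL\ from ones for coalgebraic $\mu$-calculi. Those procedures differ
from that of \cite{GS}: they track sets of deferred formulae and solve
a B\"uchi game (\cite{HS15}, \cite{HSE16}), or determinize a parity
automaton (\cite{HS24}), and their proofs have to account for this
machinery.

Our purpose is to prove the theorem with neither kind of apparatus.
Three things make this possible. First, a common notation for
$\cX{A}$ and $\neg\cX{A}$ lets one argument serve both kinds of
eventuality. Second, soundness follows by induction on a least fixpoint
in the given model, provided that the induction hypothesis speaks of
\emph{all prestates} true at a point. Third, a model can be defined
outright on pairs consisting of a surviving state and an eventuality.
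A false eventuality in a label would produce a path deferring it
forever, and the definition visibly excludes such paths. Strategies
are used only in the standard fixpoint characterization of the
operators, whose proof we include; no result on \ATL\ is assumed.

The individual devices are not new. The procedure, and the one-step
argument of Lemma~\ref{lem:step}, come from \cite{GS}, building on
\cite{GD06}. A cyclic counter combined with ranks is the usual way of
winning games with several B\"uchi objectives (see, e.g.,
\cite{PPS06}), and it corresponds to the row index of the grid in
\cite{EH85} and \cite{GS}. Attending to one eventuality at a time is
also the idea of focus games (\cite{LS01}); the models built on focused
nodes in \cite{HS15} and \cite{HSE16} are the closest relatives of ours
that we know. An inductive treatment of eventualities in place of paths
is used for \CTL\ in \cite{DS16}. What we add is the observation that
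these devices verify the tableaux of \cite{GS} directly, with no
structure in between the tableau and the model.

One qualification is needed. With the rule \Rule{SR} as printed in the
arXiv text of \cite{GS}, which admits only \emph{minimal} saturated
sets, soundness is false (Example~\ref{ex:run}). We correct the rule in
the manner of the full expansions used for epistemic logic in
\cite{AGS13}. Our completeness proof applies to the printed rule as it
stands, and so does our soundness proof once some double negations are
inserted in the input (Proposition~\ref{prop:plain}).

Section~\ref{sec:atl} recalls \ATL, and section~\ref{sec:tab} presents
the procedure and bounds its running time. The correctness proof
occupies section~\ref{sec:proof}. Section~\ref{sec:var} deals with the
printed rule and with turn-based frames.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: the logic \ATL}
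\label{sec:atl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Syntax and semantics}

Fix a non-empty set of agents $\Sigma=\{1,\dots,k\}$. Formulae are given by
\[
  \vp ::= p \mid \neg\vp \mid \vp\to\vp \mid \cX{A}\vp \mid \cG{A}\vp
  \mid \coal{A}\vp\until\vp ,
\]
with $p$ an atom and $A\subseteq\Sigma$. We write $\vp\wedge\psi$ for
$\neg(\vp\to\neg\psi)$ and $\top$ for $p_0\to p_0$, with $p_0$ a fixed
atom. The \emph{next-time formulae} with coalition $A$ are the
\emph{positive} ones $\cX{A}\vp$, with \emph{body} $\vp$, and the
\emph{negative} ones $\neg\cX{A}\vp$, with body $\neg\vp$. The body of
$\chi$ is written $\body{\chi}$. The formulae $\neg\cX{\Sigma}\vp$ are
\emph{improper}; all other next-time formulae are \emph{proper}.

A \emph{(concurrent game) model} has a non-empty set $S$ of
\emph{points}; we keep the word ``state'' for tableaux. Each point $s$
carries a set of true atoms and, for each agent $a$, a finite non-empty
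set $D_a(s)$ of moves. Each \emph{move vector}
$\sigma\in D(s)=\prod_a D_a(s)$ leads to a \emph{successor}
$\delta(s,\sigma)\in S$. An \emph{$A$-move} at $s$ is a choice of moves
for the agents in $A$; its \emph{outcomes} are the points
$\delta(s,\sigma)$ with $\sigma$ extending it. An \emph{$A$-strategy}
assigns to every non-empty finite sequence of points an $A$-move at the
last one, and is \emph{positional} if it depends on that point only. It
\emph{allows} a run $s_0,s_1,\dots$ if each $s_{j+1}$ is an outcome of
the $A$-move assigned to $s_0,\dots,s_j$.

The formula $\cX{A}\vp$ is true at $s$ if some $A$-move at $s$ has only
outcomes satisfying $\vp$. The formula $\cG{A}\vp$ (respectively,
$\coal{A}\vp\until\psi$) is true at $s$ if, on all runs from $s$ allowed
by some $A$-strategy, $\vp$ holds throughout (respectively, $\psi$ holds
somewhere and $\vp$ at all earlier positions). Boolean connectives are
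classical, and $\ext{\vp}$ is the set of points where $\vp$ is true. A
set of formulae is true at $s$ if all its members are.

``Satisfiable'' will mean true at a point of a model with the agents
$\Sigma$. The \emph{tight} satisfiability of $\theta$ in \cite{GS} is the
case where $\Sigma$ consists of the agents named in $\theta$, and
\emph{loose} satisfiability is the case of one further agent.

\subsection{Fixpoint characterization of strategic operators}

\begin{definition}
  Let $\chi$ be a next-time formula with coalition $A$. A set
  $E\subseteq\prod_a D_a$ of move vectors is \emph{$\chi$-large} if
  \begin{itemize}
  \item $\chi$ is positive and some $A$-move has all its extensions in $E$; or
  \item $\chi$ is negative and every $A$-move has some extension in $E$.
  \end{itemize}
  For $X\subseteq S$, let $[\chi]X$ be the set of points $s$ such that
  $\{\sigma\in D(s)\mid\delta(s,\sigma)\in X\}$ is $\chi$-large.
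\end{definition}

Supersets of $\chi$-large sets are $\chi$-large, so $[\chi]$ is
monotone. For both signs, $\ext{\chi}=[\chi]\ext{\body{\chi}}$.

The table below lists the four kinds of \emph{strategic formulae}
$\gamma$. To each it assigns a next-time formula $\chi_\gamma$ with body
$\gamma$ and a monotone operator $f_\gamma$ on sets of points. The first
two kinds are \emph{eventualities} and have a \emph{goal} $g_\gamma$;
the last two are \emph{invariants}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
  \hline
  \gamma & \chi_\gamma & f_\gamma(X) & g_\gamma\\ \hline
  \coal{A}\vp\until\psi & \cX{A}\coal{A}\vp\until\psi &
    \ext{\psi}\cup(\ext{\vp}\cap[\chi_\gamma]X) & \psi\\
  \neg\cG{A}\vp & \neg\cX{A}\cG{A}\vp &
    \ext{\neg\vp}\cup[\chi_\gamma]X & \neg\vp\\ \hline
  \cG{A}\vp & \cX{A}\cG{A}\vp & \ext{\vp}\cap[\chi_\gamma]X & \\
  \neg\coal{A}\vp\until\psi & \neg\cX{A}\coal{A}\vp\until\psi &
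    \ext{\neg\psi}\cap(\ext{\neg\vp}\cup[\chi_\gamma]X) & \\ \hline
\end{array}
\]
The following fact is well known (\cite{AHK02}, \cite{GD06}).

\begin{lemma}
  \label{lem:fix}
  In every model, $\ext{\gamma}$ is the least fixpoint of $f_\gamma$ if
  $\gamma$ is an eventuality, and the greatest if $\gamma$ is an
  invariant. Restricting strategies to positional ones does not change
  the truth of any formula.
\end{lemma}

\begin{proof}
  For unnegated $\gamma$ we have
  $f_{\neg\gamma}(S\setminus X)=S\setminus f_\gamma(X)$, so only such
  $\gamma$ need be considered. As each $D(s)$ is finite, the least
  fixpoint of each operator $f$ in the table is
  $\bigcup_j f^j(\emptyset)$.

  Let $\gamma=\coal{A}\vp\until\psi$ and let $Z$ be the least fixpoint of
  $f_\gamma$. For $s\in Z\setminus\ext{\psi}$, take the least $j$ with
  $s\in f_\gamma^{j+1}(\emptyset)$. Then $\vp$ holds at $s$, and some
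  $A$-move has all outcomes in $f_\gamma^{j}(\emptyset)$. These moves give
  a positional strategy witnessing $\gamma$ on $Z$. Outside $Z$, the
  formula $\psi$ is false, and wherever $\vp$ is true every $A$-move has an
  outcome outside $Z$. From there, every strategy thus allows a run
  violating $\vp\until\psi$.

  Let $\gamma=\cG{A}\vp$ and let $Z$ be the greatest fixpoint of
  $f_\gamma$. At each point of $Z$, the formula $\vp$ holds and some
  $A$-move has all outcomes in $Z$; this gives a positional witness. Any
  other point lies in some $f_{\neg\gamma}^{j+1}(\emptyset)$, so either
  $\vp$ fails there or every $A$-move has an outcome in
  $f_{\neg\gamma}^{j}(\emptyset)$. From there, every strategy thus allows
  a run reaching $\ext{\neg\vp}$.

  Since the witnesses were positional, the last claim follows by
  induction on formulae.
\end{proof}

By the Knaster--Tarski theorem, $f_\gamma(X)\subseteq X$ therefore
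implies $\ext{\gamma}\subseteq X$ for an eventuality $\gamma$, and
$X\subseteq f_\gamma(X)$ implies $X\subseteq\ext{\gamma}$ for an
invariant $\gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Terminating tableaux for \ATL-satisfiability}
\label{sec:tab}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section restates the procedure of \cite{GS}, with the correction
announced above. We fix an input formula $\theta$ of length $n$, each
occurrence of an agent's name counting as a symbol.

\subsection{Construction phase}

The \emph{components} of $\alpha$- and $\beta$-formulae are as follows;
by convention, $\top$ is not decomposed.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|}
  \hline
  \alpha & \text{components}\\ \hline
  \neg\neg\vp & \vp\\
  \neg(\vp\to\psi) & \vp,\ \ \neg\psi\\
  \neg\cX{\Sigma}\vp & \cX{\emptyset}\neg\vp\\
  \cG{A}\vp & \vp,\ \ \chi_\alpha\\ \hline
\end{array}
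\qquad
\begin{array}{|c|c|}
  \hline
  \beta & \text{components}\\ \hline
  \vp\to\psi & \neg\vp,\ \ \psi\\
  \coal{A}\vp\until\psi & \psi,\ \ \vp\wedge\chi_\beta\\
  \neg\coal{A}\vp\until\psi & \neg\psi\wedge\neg\vp,\ \ \neg\psi\wedge\chi_\beta\\
  \neg\cG{A}\vp & \neg\vp,\ \ \chi_\beta\\ \hline
\end{array}
\]
A set is \emph{saturated} if it contains every component of each of its
$\alpha$-formulae and some component of each of its $\beta$-formulae. In
particular, it contains $\vp$ and $\psi$ whenever it contains
$\vp\wedge\psi$. By Lemma~\ref{lem:fix}, the formulae true at a point
form a saturated set. A \emph{clash} is a pair $\vp,\neg\vp$.

Let $\cl$ be the least set containing $\theta$ and $\cX{\Sigma}\top$ and
closed under components and bodies. Each subformula of $\theta$
contributes boundedly many members, so $|\cl|\le cn$ for a constant $c$.
Intersecting with $\cl$ preserves saturation. Hence the minimal saturated
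supersets of any $\G\subseteq\cl$ lie within $\cl$, and every saturated
superset of $\G$ includes one of them.

The construction produces subsets of $\cl$ of two sorts,
\emph{prestates} and \emph{states}. It begins with the prestate
$\{\theta\}$ and applies the next two rules until nothing new appears.

\medskip\noindent
\Rule{SR} For a prestate $\G$, form
\begin{enumerate}
\item the minimal saturated supersets of $\G$;
\item for each eventuality $\xi\in\G$, the minimal saturated supersets of
  $\G\cup\{g_\xi\}$.
\end{enumerate}
Add $\cX{\Sigma}\top$ to each of these sets that has no next-time
formula. The resulting sets are states, and make up $\st{\G}$.

\medskip\noindent
\Rule{Next} For a clash-free state $\D$, enumerate its positive next-time
formulae as $\chi_0,\dots,\chi_{m-1}$ and its proper negative ones as
$\chi_m,\dots,\chi_{m+l-1}$; note that $m+l\geq1$. Put
$D(\D)=\{0,\dots,m+l-1\}^k$. For $\sigma\in D(\D)$, put
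$N(\sigma)=\{a\mid\sigma_a\ge m\}$. Say that $\sigma$ \emph{selects} a
next-time formula $\chi\in\D$ with coalition $A$ if
\begin{itemize}
\item $\chi=\chi_j$ with $j<m$, and $\sigma_a=j$ for all $a\in A$; or
\item $\chi=\chi_{m+q}$ with $0\le q<l$,
  $\Sigma\setminus A\subseteq N(\sigma)$, and
  $\sum_{a\in N(\sigma)}(\sigma_a-m)\equiv q \pmod l$; or
\item $\chi$ is improper.
\end{itemize}
Create the prestate $\G(\D,\sigma)$ consisting of the bodies of the
formulae selected by $\sigma$, or of $\top$ alone if there are none.

\medskip
We write $D(\D,\chi)$ for the set of vectors selecting $\chi$. The clause
for improper formulae is only a notational convenience: the body of
$\neg\cX{\Sigma}\vp$ is already supplied by $\cX{\emptyset}\neg\vp$.

Item 2 of \Rule{SR} is the correction. Since the formulae true at a point
form a saturated set, the rule has the following property.
\begin{quote}
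  \Rule{Exp} If a prestate $\G$ is true at $s$, then so is some
  $\D\in\st{\G}$. Given an eventuality $\xi\in\G$ whose goal is true at
  $s$, this $\D$ can be chosen to contain $g_\xi$.
\end{quote}

\subsection{Elimination phase}

The members of $\st{\G(\D,\sigma)}$ are called the
\emph{$\sigma$-successors} of $\D$. The states, with these edges, form
the \emph{initial tableau}.

\begin{definition}
  \label{def:real}
  Let $\xi$ be an eventuality and $T$ a set of clash-free states. A
  vector $\sigma$ \emph{defers $\xi$ at $\D$} if $\xi\in\D$,
  $g_\xi\notin\D$ (so that $\chi_\xi\in\D$, by saturation), and
  $\sigma\in D(\D,\chi_\xi)$. Put $R_0=\emptyset$, and let $R_{j+1}$
  consist of the states $\D\in T$ that contain $\xi$ and have a
  $\sigma$-successor in $R_j$ for every $\sigma$ deferring $\xi$ at $\D$.
  If $\D\in R_j$ for some $j$, then $\xi$ is \emph{realized} at $\D$ in
  $T$, and the least such $j$ is the \emph{$\xi$-rank} of $\D$.
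\end{definition}

This merges the recursive definitions of realization in \cite{GS}: their
base case $g_\xi\in\D$ is the case in which nothing defers $\xi$. Note
that $\xi\in\G(\D,\sigma)$ whenever $\sigma$ defers $\xi$ at $\D$.

Starting with the set $T$ of all states, the procedure removes a state
$\D$ from $T$ if
\begin{description}
\item[\Rule{E1}] $\D$ contains a clash;
\item[\Rule{E2}] for some $\sigma\in D(\D)$, no $\sigma$-successor of $\D$
  is in $T$;
\item[\Rule{E3}] some eventuality in $\D$ is not realized at $\D$ in $T$.
\end{description}
First \Rule{E1} is exhausted; then \Rule{E2} and \Rule{E3} are applied, in
any order, for as long as possible. What remains is the \emph{final
tableau} $T^\theta$. It is \emph{open} if one of its states contains
$\theta$.

\begin{example}
  \label{ex:run}
  Let $\Sigma=\{1\}$ and
  \[
    \xi=\neg\cG{\emptyset}p,\qquad
    \eta=\cG{\emptyset}\chi_\xi
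        =\cG{\emptyset}\neg\cX{\emptyset}\cG{\emptyset}p,\qquad
    \theta=\cX{1}\eta .
  \]
  Then $\theta$ is true in a one-point model where $p$ is false. Without
  item 2 of \Rule{SR}, the prestates are $\{\theta\}$, $\{\eta\}$ and
  $\{\eta,\xi\}$, and each yields a single state:
  \[
    \D_0=\{\theta\},\qquad
    \D_1=\{\eta,\chi_\xi,\cX{\emptyset}\eta\},\qquad
    \D_2=\D_1\cup\{\xi\}.
  \]
  Indeed, $\eta$ already forces the component $\chi_\xi$ of $\xi$, so
  minimality forbids adding $\neg p$. The only move at $\D_0$ leads to
  $\D_1$. At $\D_1$ and $\D_2$, move $0$ leads to $\D_1$ and move $1$ to
  $\D_2$. Move $1$ defers $\xi$ at $\D_2$, so \Rule{E3} removes $\D_2$,
  after which \Rule{E2} removes $\D_1$ and $\D_0$. Thus the printed
  procedure rejects a satisfiable formula. Item 2 supplies the further
  state $\D_2\cup\{\neg p\}$, and then nothing is removed.
\end{example}

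\subsection{Complexity of the procedure}
\label{sec:cost}

Suppose $k\le n+1$, as is the case for tight and loose satisfiability.
There are at most $2^{cn}$ states and as many prestates, and each state
has at most $(cn)^k$ move vectors. Each set $\st{\G}$ can be found by
exhaustive search in $2^{\mathcal{O}(n)}$ steps. One pass through all
triples $(\D,\sigma,\D')$ suffices to test \Rule{E2} or to compute
$R_{j+1}$ from $R_j$. There are at most $2^{cn}$ removals, $cn$
eventualities, and $2^{cn}$ strict increases of $R_j$, so
$2^{\mathcal{O}(n)}$ passes are enough. The total number of steps is
\[
  2^{\mathcal{O}(n)}(cn)^k\ \le\ 2^{n\log n+\mathcal{O}(n)},
\]
which is within the bound $\mathcal{O}(2^{2n\log n})$ of \cite{GS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soundness and completeness}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The details of \Rule{Next} matter only in the following lemma. Its first
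part is used for completeness and its second for soundness.

\begin{lemma}
  \label{lem:step}
  Let $\D$ be a clash-free state.
  \begin{enumerate}
  \item[(a)] For every next-time formula $\chi\in\D$, the set $D(\D,\chi)$
    is $\chi$-large in $D(\D)$.
  \item[(b)] Let $\sigma\in D(\D)$ and let $s$ be a point of a model.
    Suppose that for each $\chi$ selected by $\sigma$ we are given a set
    $X_\chi$ with $s\in[\chi]X_\chi$. Then some successor of $s$ lies in
    all the sets $X_\chi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $A$ be the coalition of $\chi$. If $\chi=\chi_j$ is positive,
  let all of $A$ play $j$. If $\chi=\chi_{m+q}$, pick $b\notin A$. Given
  an $A$-move, let the agents outside $A\cup\{b\}$ play $m$, and let $b$
  play the move in $\{m,\dots,m+l-1\}$ that makes the sum congruent to
  $q$. The improper case is trivial.

  (b) The coalitions of the selected positive formulae are disjoint from
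  each other and from $N(\sigma)$. At most one proper negative formula
  $\chi'$ is selected; its coalition $B$ includes
  $\Sigma\setminus N(\sigma)$, and hence all those coalitions. For each
  selected positive $\chi$, let its coalition play at $s$ a move with all
  outcomes in $X_\chi$. Extend these choices to a $B$-move, and then to a
  vector leading into $X_{\chi'}$; if there is no $\chi'$, extend them to
  any vector. The resulting successor is as required, since for improper
  $\chi$ the set $X_\chi$ contains every successor of $s$.
\end{proof}

\subsection{Soundness}

We show that a satisfiable state is never removed. The only real issue is
\Rule{E3}, which the next lemma settles by induction in the model.

\begin{lemma}
  \label{lem:real}
  Let $T$ be a set of clash-free states containing every satisfiable
  state. If a satisfiable state contains an eventuality $\xi$, then $\xi$
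  is realized at that state in $T$.
\end{lemma}

\begin{proof}
  Fix a model. Let $X$ be the set of points $s\in\ext{\xi}$ such that, for
  every prestate $\G$ that contains $\xi$ and is true at $s$, the
  eventuality $\xi$ is realized in $T$ at some member of $\st{\G}$. We
  first claim:
  \begin{quote}
    $(*)$ If a state $\D\ni\xi$ is true at $s$, and $g_\xi\in\D$ or
    $s\in[\chi_\xi]X$, then $\xi$ is realized at $\D$ in $T$.
  \end{quote}
  Being satisfiable, $\D$ is in $T$. Let $\sigma$ defer $\xi$ at $\D$; then
  $g_\xi\notin\D$, so $s\in[\chi_\xi]X$. Apply Lemma~\ref{lem:step}(b)
  with $X$ for $\chi_\xi$ and with $\ext{\body{\chi}}$ for every other
  selected $\chi$. As $X\subseteq\ext{\xi}$, we get a point of $X$ at which
  $\G(\D,\sigma)$ is true. By the definition of $X$, the eventuality $\xi$
  is realized at a $\sigma$-successor of $\D$. There are finitely many
  $\sigma$, so $(*)$ follows.

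  Next, $f_\xi(X)\subseteq X$. Indeed, let $s\in f_\xi(X)$. Then
  $s\in f_\xi(\ext{\xi})=\ext{\xi}$, and either $g_\xi$ is true at $s$ or
  $s\in[\chi_\xi]X$. Given a prestate $\G\ni\xi$ true at $s$, use
  \Rule{Exp} to choose $\D\in\st{\G}$ true at $s$, with $g_\xi\in\D$ in
  the former case. By $(*)$, $\xi$ is realized at $\D$. So $s\in X$.

  Lemma~\ref{lem:fix} now gives $X=\ext{\xi}$. Finally, let a state
  $\D\ni\xi$ be true at $s$. By saturation, either $g_\xi\in\D$, or
  $\chi_\xi\in\D$ and so $s\in[\chi_\xi]\ext{\xi}=[\chi_\xi]X$. In both
  cases $(*)$ applies.
\end{proof}

\begin{theorem}[Soundness]
  \label{thm:sound}
  Every satisfiable state belongs to $T^\theta$. In particular, if
  $\theta$ is satisfiable, then $T^\theta$ is open.
\end{theorem}

\begin{proof}
  Suppose that $\D$ is the first satisfiable state to be removed. It has
  no clash, so \Rule{E1} is not responsible; nor is \Rule{E3}, by
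  Lemma~\ref{lem:real}. By Lemma~\ref{lem:step}(b) with
  $X_\chi=\ext{\body{\chi}}$, each $\G(\D,\sigma)$ is satisfiable. By
  \Rule{Exp}, $\D$ then has a satisfiable $\sigma$-successor, which is
  still present. This excludes \Rule{E2} as well, a contradiction. For the
  second claim, apply \Rule{Exp} to $\{\theta\}$.
\end{proof}

\subsection{Completeness}

To turn the final tableau into a model, we must choose one successor for
each move vector. Different eventualities may call for different choices,
so a counter records whose turn it is.

Suppose $T^\theta\neq\emptyset$. Let $\xi_0,\dots,\xi_{e-1}$ be the
eventualities belonging to its states; if there are none, put $e=1$ and
let $\xi_0$ be any eventuality. Ranks are taken in $T^\theta$.

\begin{definition}
  The model $\mathcal{M}^\theta$ has as points the pairs $(\D,i)$ with
  $\D\in T^\theta$ and $0\le i<e$. The atoms true at $(\D,i)$ are those in
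  $\D$, and the move vectors are those in $D(\D)$. A vector $\sigma$ leads
  from $(\D,i)$ to a point chosen, once and for all, as follows.
  \begin{description}
  \item[Stay.] If $\sigma$ defers $\xi_i$ at $\D$, it leads to $(\D',i)$,
    where $\D'\in T^\theta$ is a $\sigma$-successor of $\D$ of smaller
    $\xi_i$-rank.
  \item[Advance.] Otherwise it leads to $(\D',(i+1)\bmod e)$, where
    $\D'\in T^\theta$ is any $\sigma$-successor of $\D$.
  \end{description}
\end{definition}

The choices are possible because neither \Rule{E3} nor \Rule{E2} applies to
$T^\theta$.

\begin{lemma}
  \label{lem:fair}
  For each $i<e$, every infinite sequence of consecutive transitions in
  $\mathcal{M}^\theta$ contains one whose vector does not defer $\xi_i$.
\end{lemma}

\begin{proof}
  During consecutive stays the counter is fixed and the corresponding rank
  falls, so there are infinitely many advances. One of them is therefore
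  made with the counter at $i$, and its vector does not defer $\xi_i$.
\end{proof}

\begin{theorem}[Positional completeness]
  \label{thm:compl}
  Every $\D\in T^\theta$ is true at each point $(\D,i)$ of
  $\mathcal{M}^\theta$. In particular, if $T^\theta$ is open, then $\theta$
  is satisfied in a model with $e\cdot|T^\theta|$ points, also when only
  positional strategies are admitted.
\end{theorem}

\begin{proof}
  Put $H(\vp)=\{(\D,i)\mid\vp\in\D\}$. If $\chi\in\D$ is a next-time
  formula, every vector in $D(\D,\chi)$ leads from $(\D,i)$ into
  $H(\body{\chi})$. So Lemma~\ref{lem:step}(a) gives
  \begin{equation}
    \label{eq:next}
    H(\chi)\subseteq[\chi]H(\body{\chi}).
  \end{equation}
  We prove, by induction on a formula $\rho$, that
  $H(\gamma)\subseteq\ext{\gamma}$ for both $\gamma=\rho$ and
  $\gamma=\neg\rho$. For atoms this holds because states are clash-free.
  The Boolean cases follow from saturation, $\top$ being true everywhere.
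  For $\rho=\cX{A}\vp$, use \eqref{eq:next} and the monotonicity of
  $[\gamma]$. In the remaining cases $\rho$ is $\cG{A}\vp$ or
  $\coal{A}\vp\until\psi$, and the induction hypothesis covers $\vp$,
  $\psi$ and their negations.

  If $\gamma$ is an invariant, then saturation, the induction hypothesis
  and \eqref{eq:next} give $H(\gamma)\subseteq f_\gamma(H(\gamma))$. Hence
  $H(\gamma)\subseteq\ext{\gamma}$, by Lemma~\ref{lem:fix}.

  If $\gamma$ is an eventuality, suppose that $w=(\D,i)$ lies in
  $Y=H(\gamma)\setminus\ext{\gamma}$. Then
  $w\notin f_\gamma(\ext{\gamma})$, so $g_\gamma$ is false at $w$, and
  $g_\gamma\notin\D$ by the induction hypothesis. By saturation,
  $\chi_\gamma\in\D$; moreover, if $\gamma=\coal{A}\vp\until\psi$, then
  $\vp$ is in $\D$ and hence true at $w$. For either kind of eventuality
  it follows that $w\notin[\chi_\gamma]\ext{\gamma}$. Since
  $D(\D,\chi_\gamma)$ is $\chi_\gamma$-large, one of its vectors leads
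  from $w$ to a point outside $\ext{\gamma}$. This vector defers $\gamma$,
  so that point is in $H(\gamma)$, and thus again in $Y$. Repeating the
  step defers $\gamma$ forever, contrary to Lemma~\ref{lem:fair}. Hence
  $Y=\emptyset$.

  The claim about positional strategies follows from Lemma~\ref{lem:fix}.
\end{proof}

Together with section~\ref{sec:cost}, the two theorems give the following.

\begin{corollary}
  Whatever the order of elimination, $T^\theta$ consists exactly of the
  satisfiable states, and it is open iff $\theta$ is satisfiable. The
  procedure decides tight and loose satisfiability in
  $\mathcal{O}(2^{2n\log n})$ steps, and for satisfiable $\theta$ yields a
  model with $2^{\mathcal{O}(n)}$ points in which positional strategies
  suffice.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some variations of the method}
\label{sec:var}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

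\subsection{Minimal saturated sets only}

About \Rule{SR}, the completeness proof uses only that the members of
$\st{\G}$ are saturated supersets of $\G$ within $\cl$, each containing a
next-time formula. So Theorem~\ref{thm:compl} holds for the printed rule
of \cite{GS}, that is, without item 2, on every input. The soundness
proof needs \Rule{Exp} in addition.

Call $\theta$ \emph{plain} if it has no subformula $\cX{A}\gamma$ with
$\gamma$ of the form $\cG{A}\vp$ or $\coal{A}\vp\until\psi$. Replacing
each such subformula by $\cX{A}\neg\neg\gamma$ makes any formula plain.
This preserves its meaning and its agents and at most triples its length,
so the bound of section~\ref{sec:cost} is unaffected.

\begin{proposition}
  \label{prop:plain}
  For plain $\theta$, property \Rule{Exp}, and hence
  Theorem~\ref{thm:sound}, holds without item 2 of \Rule{SR}.
\end{proposition}

\begin{proof}
  Only the second sentence of \Rule{Exp} is at issue. Let $\G$, $s$ and
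  $\xi$ be as there, and let $h$ be the second component of $\xi$. Write
  $\xi$ as $\gamma$ or $\neg\gamma$ with $\gamma$ unnegated, and put
  $\chi=\cX{A}\gamma$, where $A$ is the coalition of $\gamma$. As $\chi$
  does not occur in $\theta$, the members of $\cl$ in which it occurs arise
  only from decomposing $\gamma$ and $\neg\gamma$. For
  $\gamma=\cG{A}\vp$ they are $\chi$ and $\neg\chi$, respectively. For
  $\gamma=\coal{A}\vp\until\psi$ they are, in order of appearance,
  \[
    \vp\wedge\chi,\ \ \neg\neg\chi,\ \ \chi
    \qquad\text{and}\qquad
    \neg\psi\wedge\neg\chi,\ \ \neg\neg\neg\chi,\ \ \neg\chi .
  \]
  Thus $h$ is a component of no member of $\cl$ except $\xi$. Nor is it
  $g_\xi$, $\theta$, $\top$, or the body of a member of $\cl$; in
  particular $h\notin\G$. Consequently, the members of $\cl\setminus\{h\}$
  true at $s$ form a saturated superset of $\G$. A minimal saturated
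  superset of $\G$ inside it contains $\xi$ but not $h$, and so contains
  $g_\xi$.
\end{proof}

\subsection{Turn-based synchronous frames}

In a turn-based synchronous model, every point has an \emph{owner}, and
all other agents have a single move there. Following \cite{GS}, let
\Rule{SR} create a copy $\D_a$ of each state for each agent $a$, and count
$\D_a$ as true at $s$ if $\D$ is true at $s$ and $a$ owns $s$. At $\D_a$,
agent $a$ has the moves $0,\dots,m+l-1$, and the others have one move
each. Say that $a$ \emph{controls} $\cX{A}\vp$ if $a\in A$, and
$\neg\cX{A}\vp$ if $a\notin A$. A vector $\sigma$ now selects
$\chi_{\sigma_a}$ together with all next-time formulae of $\D$ that $a$
does not control.

Where $a$ is the owner, the $\chi$-large sets are the non-empty ones if
$a$ controls $\chi$; otherwise only the set of all vectors is
$\chi$-large. This gives Lemma~\ref{lem:step}(a). It also gives (b) for
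points $s$ owned by $a$, because a vector selects at most one controlled
formula. Part (b) is applied only at points where the state in question is
true, and $\mathcal{M}^\theta$ is turn-based by construction. So
Theorems~\ref{thm:sound} and~\ref{thm:compl} hold for turn-based
satisfiability with the same proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The correctness of the incremental tableaux rests on two local facts,
property \Rule{Exp} and Lemma~\ref{lem:step}; the rest of
section~\ref{sec:proof} never inspects a coalition. To justify another
expansion rule or successor rule of the same format, it is enough to check
these two facts. The proof also simplifies model extraction: the ranks are
computed anyway when \Rule{E3} is tested for the last time, and
$\mathcal{M}^\theta$ can be read off from them.

\end{document}
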